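\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Spanning Trees with Many Leaves: Sharp Degree Weights\\ for Graphs without Necklaces and Blossoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonsma and Zickfeld showed that a connected graph without 2-necklaces and 2-blossoms has a spanning tree with at least $n_{\ge3}/3+4/3$ leaves, where $n_{\ge d}$ counts the vertices of degree at least $d$. Under the same hypothesis we obtain $n_{\ge3}/3+n_{\ge5}/12+n_{\ge6}/12+4/3$ leaves. We then raise the contribution of a vertex of sufficiently large degree $d$ to $5/6-2/d$. The contributions are best possible for the degrees $3,4,5,6$ and for every sufficiently large even degree. The proofs are self-contained.
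\end{abstract}

\section{Introduction}

We ask how many leaves a vertex of given degree is worth in a spanning tree. All graphs are simple. We write $d(v)$ for the degree of $v$, $\delta(G)$ for the minimum degree, $n_{\ge d}(G)$ for the number of vertices of degree at least $d$, and $\ell(T)$ for the number of leaves of a tree $T$.

A connected graph on $n$ vertices with $\delta\ge3$ has a spanning tree with $n/4+2$ leaves~\cite{KW}. Griggs, Kleitman and Shastri~\cite{GKS} obtained $n/3+4/3$ for cubic graphs without diamonds. Building on their case analysis, Bonsma and Zickfeld~\cite{BZ} proved the bound $n_{\ge3}/3+4/3$ for all connected graphs without 2-necklaces and 2-blossoms, with the constant $2$ in place of $4/3$ if $\delta\le2$. These two subgraphs are defined in Section~\ref{sec:obs}.

Larger minimum degree gives more leaves: about $2n/5$ for $\delta\ge4$~\cite{KW}, $n/2$ for $\delta\ge5$~\cite{GW}, $11n/21$ for $\delta\ge6$~\cite{Si} and $0.5455n$ for $\delta\ge7$~\cite{Ja}. These results do not apply when small degrees occur. For mixed degrees, Karpov proved two sharp bounds. One gives weight $1/5$ to degree~3 and $2/5$ to all larger degrees~\cite{K1}. The other gives $1/4$ to degrees 1 and~3 and $1/3$ to all larger degrees~\cite{K2}. We keep the full weight $1/3$ of~\cite{BZ} for degree~3 and determine what can be added to it.

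\begin{theorem}\label{thm:main}
Let $G$ be a connected graph on at least two vertices without 2-necklaces and 2-blossoms. Then $G$ has a spanning tree $T$ with
\[
\ell(T)\ge\frac{n_{\ge3}(G)}3+\frac{n_{\ge5}(G)}{12}+\frac{n_{\ge6}(G)}{12}+
\begin{cases}4/3&\text{if }\delta(G)\ge3,\\ 2&\text{if }\delta(G)\le2.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:large}
There is a constant $d_0$ such that the first three terms in Theorem~\ref{thm:main} can be replaced by $\sum_v w(d(v))$, where
\[
\begin{array}{c|ccccc}
d&\le2&3,\,4&5&6\le d<d_0&d\ge d_0\\\hline
w(d)&0&1/3&5/12&1/2&5/6-2/d.
\end{array}
\]
\end{theorem}

Section~\ref{sec:obs} shows that none of $w(3),\dots,w(6)$ can be increased, and neither can $w(d)$ for any even $d\ge d_0$. In particular the weights cannot tend to~1. We do not determine the optimal weights for $7\le d<d_0$, and for odd $d\ge d_0$ a gap of $1/(6d)$ remains.

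Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. As in~\cite{GKS,BZ}, we grow trees and reserve $1/6$ for every leaf that may still be lost. As in~\cite{K1}, we may cut the trees off and apply induction to the rest of the graph. We interleave growing, cutting and contracting in one calculus, which makes the long case analysis of~\cite{GKS} unnecessary. Section~\ref{sec:large} proves Theorem~\ref{thm:large} by combining this calculus with the random order argument for the Caro--Wei bound (see~\cite{AS}). Random sets were used for connected domination in~\cite{CWY}. Section~\ref{sec:concl} treats graphs that do contain the forbidden subgraphs.

\section{Obstructions and Extremal Graphs}\label{sec:obs}

\subsection{Necklaces and Blossoms}

\begin{definition}[Obstruction~\cite{BZ}]
A \emph{diamond} is $K_4$ minus an edge, and its \emph{tips} are its two vertices of degree~2. A \emph{necklace} is a chain of $k\ge1$ diamonds in which consecutive diamonds share a tip. The \emph{blossom} consists of two triangles sharing a vertex $m$, and two more vertices. These have disjoint neighborhoods, each consisting of one vertex other than $m$ from each triangle.

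The \emph{terminals} of a necklace or blossom are its two vertices of degree~2. Such a subgraph of $G$ is a \emph{2-necklace} or \emph{2-blossom} if its terminals have degree~3 in $G$ and its other vertices have no further edges in $G$. Both are called \emph{obstructions}.
\end{definition}

\subsection{Tightness of the Weights}

The \emph{gain} of a forest $F$ is $\gamma(F)=\sum_v(d_F(v)-2)^+$, where $a^+=\max\{a,0\}$. Let $\gamma(G)$ be the largest gain of a forest in $G$. A tree $T$ on at least two vertices has $\gamma(T)+2$ leaves. Hence the best spanning tree of a connected graph $G$ has $\gamma(G)+2$ leaves.

\begin{proposition}\label{prop:tight}
Suppose that for some constant $c$, every graph as in Theorem~\ref{thm:main} has a spanning tree with at least $\sum_vw'(d(v))-c$ leaves, where $w'\ge0$ and $w'(3)\ge1/3$. Then $w'(3)=1/3$ and $w'(5)\le5/12$. Moreover $w'(d)\le5/6-2/d$ for even $d\ge4$, and $w'(d)\le5/6-11/(6d)$ for odd $d\ge5$.
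\end{proposition}

\begin{proof}
To \emph{join} two disjoint graphs, delete a leaf from each and connect the neighbors of these leaves. The new edge is a bridge, so $\gamma$ is additive. We use three building blocks.

The first is a triangle with a leaf attached to each vertex. It has gain~1 and three vertices of degree~3.

For $d\ge4$, the block $A_d$ arises from $K_d$ by choosing $\lfloor d/2\rfloor$ disjoint pairs and adding, for each pair, a new common neighbor with a leaf attached. In a spanning tree, this neighbor and one vertex of its pair are not leaves. So there are at most $d$ leaves and $\gamma(A_d)\le d-2$. The block has $d$ vertices of degree $d$ and $\lfloor d/2\rfloor$ of degree~3.

For the block $D$, take the 3-dimensional cube and turn the three neighbors of a vertex $b$ into a triangle. Identify $b$ with a tip of a diamond, and attach a leaf to the other tip. Besides this leaf, $D$ has seven vertices of degree~3 and four of degree~5. The non-leaves of a spanning tree form a connected dominating set. It contains three vertices of the diamond, including $b$, and a path $byz$ with $z$ adjacent to the antipode of $b$. These five vertices do not dominate the antipode of $y$. So there are at most six leaves and $\gamma(D)\le4$.

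Joining blocks creates no obstruction. Join many triangles, or many copies of $A_d$, or $N$ triangles and $N+2$ copies of $D$. In the limit this gives $3w'(3)\le1$, then $dw'(d)+\lfloor d/2\rfloor/3\le d-2$, and $7/3+4w'(5)\le4$.
\end{proof}

Every graph joined from triangles, $A_4$, $A_6$, $D$ and blocks $A_d$ with even $d\ge d_0$ admits at most $\sum_vw(d(v))+2$ leaves. Capping all leaves with copies of $D$ gives such examples with minimum degree~3.

\section{Proof of the Bound for Small Degrees}\label{sec:main}

Section~\ref{sec:rules} introduces graphs with roots, which stand for the leaves of the trees built so far, and rules for reducing them. Sections~\ref{sec:heavy} and~\ref{sec:light} show that the roots can always be removed without loss. Section~\ref{sec:start} shows how to create the first roots.

\subsection{Rooted Graphs and Reduction Rules}\label{sec:rules}

Consider a graph $G$, possibly disconnected, with a set $R$ of \emph{roots}. Edges between roots are deleted whenever they arise. A root with exactly one neighbor is a \emph{leg} at that neighbor, and a root with at least two neighbors is a \emph{fork}. A non-root is a \emph{goober} (the term of~\cite{GKS,BZ}) if its degree is at most~2, \emph{light} if it is 3 or~4, and \emph{heavy} otherwise. These three words never refer to roots, but degrees include edges to roots. We write $u\sim v$ for adjacency.

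\begin{definition}[Instance]
The pair $I=(G,R)$ is an \emph{instance} if no obstruction consists of non-roots, and every component contains a root or a goober. A forest $F$ in $G$ is \emph{feasible} if none of its components contains two roots. Its gain is
\[
\sum_{v\notin R}(d_F(v)-2)^++\sum_{x\in R}(d_F(x)-1)^+,
\]
and $\gamma(I)$ is the largest gain of a feasible forest.
\end{definition}

Let $\omega(v)=0,4,5,6$ and $e(v)=-3,0,1,2$ according as $v$ is a goober, light, of degree~5, or of degree at least~6. A heavy vertex has degree at least $4+e(v)$. For a set $X$ let $e(X)=\sum_{v\in X}e(v)$. The \emph{weight} of an instance is
\[
W(I)=\sum_{v\notin R}\omega(v)-2|R|.
\]
Each of the following rules has a \emph{value} $k$. It may be applied only if the result is an instance.
\begin{description}
\item[(R1)] \emph{Expand} a root with $j\ge1$ neighbors: delete it and make its neighbors roots. Here $k=j-1$.
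\item[(R2)] Delete some edges, or an isolated root. Here $k=0$.
\item[(R3)] If $x$ is a root and deleting $xv$ would leave $v$ in a component without roots and goobers, replace $xv$ by an edge from $v$ to a new non-root leaf. Here $k=0$.
\item[(R4)] \emph{Contract} a connected set $S$ of light vertices to a goober, after deleting all edges leaving $S$ except at most two with distinct outer ends. Here $k$ is such that $G[S]+f$ has a spanning tree of gain at least $k$ for each retained edge $f$. If no edge is retained, we require this of $G[S]$.
\end{description}

\begin{lemma}[Lifting Lemma]\label{lem:lift}
If a rule of value $k$ turns $I$ into $I'$, then every feasible forest of $I'$ extends to a feasible forest of $I$ whose gain is larger by at least $k$. This remains true if some goobers of $I$ that are still non-roots in $I'$ are counted as roots in both.
\end{lemma}

\begin{proof}
For (R1) add all edges at the expanded root. For (R2) there is nothing to do. For (R3) identify the new leaf with $x$; its component contains no root and no other goober. For (R4), first add a retained edge if there is one and the new goober is isolated in the forest. Then replace the goober by the corresponding tree on $S$.
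\end{proof}

The \emph{profit} of a rule is $12k+W(I')-W(I)$, minus a \emph{fee} of~1 for each goober that it turns into a root. The fee is needed only in Section~\ref{sec:large}. Expanding a root $x$ with $j$ neighbors has profit
\begin{equation}\label{eq:exp}
6j-10-e(N(x))\ \ge\ 4j-10 .
\end{equation}
In this expansion, a vertex of $N(x)$ \emph{keeps} those of its neighbors that lie outside $R\cup N(x)$. Expanding a leg at a light or heavy vertex $v$ has profit $-\omega(v)$.

An instance \emph{yields} $\pi$ if some sequence of rules has total profit at least $\pi$. A sequence is \emph{short} if its length is bounded by an absolute constant. By (R2), each of the following yields~2: an isolated root, a leg at a goober, and three legs at a light vertex. Two legs at a light vertex can be removed with profit~0. In these cases the vertex that loses its legs ends up as a goober, so the result is an instance.

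To \emph{clean} a root $x$ means to delete its edges to heavy vertices one by one, using (R3) where it applies, and to delete $x$ if it becomes isolated. If $x$ has $h$ heavy neighbors, this costs at most $h$, and at most $h-2$ if all its neighbors are heavy. In particular, cleaning a leg at a heavy vertex has profit at least~1. The neighborhoods of the other roots do not change.

Cleaning is impossible only if deleting some edge $xv$ creates an obstruction. Then $v$ has degree~4 in it. So $v$ has four neighbors of degree~3 which are not terminals, and hence not adjacent to roots. Expanding $x$ and $v$ instead has profit at least $-5+14=9$. This suffices wherever the situation can arise below, so we do not mention it again.

\subsection{Growing Trees near Heavy Vertices}\label{sec:heavy}

\begin{lemma}[Fork Lemma]\label{lem:fork}
Let $I$ be an instance with a fork.
\begin{enumerate}
\item[(a)] $I$ yields $2$, and by a short sequence if at most five forks have a heavy neighbor.
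\item[(b)] $I$ yields $1$ by a short sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:exp} we may assume at every stage that each fork has exactly two neighbors and is \emph{pure} (both are heavy) or \emph{mixed} (one is heavy, one light). Expanding a mixed fork and cleaning a pure fork have non-negative profit. We may also assume:
\begin{quote}
$(*)$ If $v$ is a neighbor of largest degree of a fork $x$, then $v$ is adjacent to another root.
\end{quote}
Otherwise $v$ keeps at least $2+e(v)$ neighbors when $x$ is expanded, and expanding $x$ and $v$ has profit at least $2-2e(v)+4(2+e(v))-10\ge2$.

\step{Claim.} Suppose that all forks are mixed and no leg is at a heavy vertex. Then either a short sequence has profit~2, or the following holds for every heavy vertex $v$ adjacent to a root. It has at most two non-root neighbors, and there is a fork $x$ with $N(x)=\{v,z\}$ such that $z\not\sim v$ and $x$ is the only root adjacent to $z$.

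\smallskip
Let $x_1,\dots,x_r$ be the roots adjacent to $v$, with $N(x_i)=\{v,z_i\}$. By $(*)$, $r\ge2$. The $z_i$ are distinct and have no legs, since otherwise expanding some $x_i$ isolates a root. If $v$ keeps three neighbors when some $x_i$ is expanded, expand $v$ as well. If not, and $v$ has at least three non-root neighbors, then it has exactly three, including all $z_i$. Expanding $x_1$ and $v$ then has non-negative profit and isolates $x_2$.

So $v$ has at most two non-root neighbors, $r\ge3$, and some $z_i$ is not adjacent to $v$. Suppose that $z_i$ is adjacent to another fork $x'$, with heavy neighbor $v'$. Then $v'\ne v$, and $v'$ is adjacent to a second fork $x''$, whose light neighbor is not $z_i$. Expanding $x_i$ and $x''$ isolates $x'$.\hfill$\triangle$

\medskip
For (a), repeat the first applicable step of the following three: clean a leg at a heavy vertex, clean a pure fork, or expand the fork $x$ of the Claim. The first step has profit at least~1 and preserves the forks. The second removes a fork, and by $(*)$ another one remains. The third destroys at least three forks and creates at most two, one of which is $z$. So profit~2 is reached after a number of steps linear in the number of forks.

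For (b) we may assume that no leg is at a heavy vertex. First let $x$ be a pure fork, let $v$ be as in $(*)$, and let $x'$ be another fork adjacent to $v$. If $x'$ is mixed, expanding it makes $x$ a leg at a heavy vertex. If $x'$ is pure, cleaning it has positive profit or lowers $e(v)$. After at most three such rounds, expanding $x$ has positive profit.

Now let all forks be mixed. Take $x,v,z$ from the Claim and let $I'$ arise by expanding $x$. By the above we may assume that the conclusion of the Claim also holds in $I'$. The heavy neighbor $v'$ of the fork $z$ then has at least three root neighbors in $I'$, so one of them, say $x''$, is a root of $I$. Hence in $I$ the vertex $v'$ has at most two non-root neighbors, one of which is $z$. Return to $I$ and expand $x''$. If $v'$ keeps only $z$, expanding $x$ isolates $v'$. Otherwise expanding $v'$ has non-negative profit, and makes $x$ isolated or a leg at $v$.
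\end{proof}

In the next two lemmas, part (a) is used only when at most five forks have a heavy neighbor.

\begin{lemma}[Contact Lemma]\label{lem:contact}
Let $y,z$ be roots of $I$, where $z$ may be absent, such that no other root has a heavy neighbor. Then the following hold, with short sequences.
\begin{enumerate}
\item[(a)] If $y$ has exactly three neighbors and $z$ has no heavy neighbor, then $I$ yields $7$.
\item[(b)] If $y$ or $z$ has at least $j$ neighbors, where $3\le j\le5$, then $I$ yields $2j$.
\item[(c)] If $y$ or $z$ is a fork with a heavy neighbor, then $I$ yields $4$. It yields $6$ if moreover every non-root of degree $5$ has at least two heavy neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N(y)=\{a_1,a_2,a_3\}$ and $\sigma=e(N(y))$. Expand $y$, with profit $8-\sigma\ge2$. A heavy $a_i$ keeps at least $1+e(a_i)$ neighbors. We are done if $\sigma\le1$, and by the Fork Lemma if $\sigma\le3$. So let $\sigma\ge4$. Then some $a_i$ keeps at least three neighbors. If some $a_i$ keeps at least four, or three of which at most one is heavy, expanding it adds~6.

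Suppose that $a_1$ keeps $s,t,u$, where exactly $s$ and $t$ are heavy. Expanding $a_1$ brings the total to at least~6. Equality requires that $a_1,a_2,a_3,s,t$ all had degree at least~6. In that case we are done unless $a_2,a_3,s,t,u$ are now legs at non-heavy vertices. Then $s$ and $t$ were adjacent to $a_2$, so $a_2$ kept $s,t$ and a non-heavy vertex $u'\ne u$. Exchanging the roles of $a_1$ and $a_2$, the same degree count shows $s,t\sim u'$. So $u'$ has the three legs $a_2,s,t$, which adds~2.

We may thus assume that every $a_i$ with three neighbors has only heavy ones. Then cleaning any $a_i$ costs at most~1. Retain one with three neighbors, say $a_1$, and clean the other two. This round has profit at least $6-\sigma\ge0$ and restores the hypothesis of (a). If $\sigma=6$, all $a_i$ have three neighbors. If their neighborhoods are disjoint, expand all three instead, for a total of at least~8. Otherwise let $a_1$ share a neighbor with $a_2$. Then the cleaning costs at most~1 in total, or the next round has $\sigma\le5$. So any two consecutive rounds have positive profit, and fourteen rounds suffice.

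\smallskip
(b) Let $y$ have at least as many neighbors as $z$. If it has five or more, use \eqref{eq:exp}.

Let $y$ have four neighbors, and assume $e(N(y))\le e(N(z))$ if $z$ also has four. Expand $y$, with profit $14-e(N(y))\ge6$. We are done unless $e(N(y))\ge7$ and all roots are now legs. Then at least three neighbors of $y$ had degree at least~6, and each such neighbor was adjacent to $z$. Hence $z$ had four neighbors, exactly three of them in $N(y)$, and $e(N(y))=7$. The fourth neighbor of $z$ is heavy by the choice of $y$. Cleaning $z$ gives a total of~8.

Let $y$ have three neighbors. If cleaning $z$ costs at most~1, use (a). Otherwise $z$ has three neighbors, exactly two of them heavy. Expanding $z$ has profit at least~6 if both have degree~5. If not, it has profit at least~4, and a neighbor of degree at least~6 becomes a fork.

\smallskip
(c) By (b) we may assume that $y$ and $z$ have at most two neighbors each. Let $\mu\in\{1,2\}$ be the largest value of $e$ on the neighbors of the forks among $y,z$.

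\step{Case 1.} Some such neighbor $a$ with $e(a)=\mu$ is adjacent to only one root.

Say $N(y)=\{a,a'\}$. Expand $y$, clean $z$ at cost $\kappa$, and apply (b) to $a,a'$. Since $a$ keeps at least $2+e(a)$ neighbors, the total is at least
\[
2-e(a)-e(a')-\kappa+2(2+e(a))=6+e(a)-e(a')-\kappa .
\]
Here $\kappa\le1$, with equality only if $z$ is still a fork and has exactly one heavy neighbor. If $\kappa=1$ and $e(a')=e(a)$, then $N(y)$ and $N(z)$ are disjoint. The same computation with $y$ and $z$ exchanged then gives at least~7.

\step{Case 2.} Every such neighbor $a$ with $e(a)=\mu$ is adjacent to both $y$ and $z$.

Let again $N(y)=\{a,a'\}$. Suppose first that $N(z)\subseteq N(y)$. Expanding $y$ and deleting $z$ has profit at least $4-2\mu$, and $a$ keeps at least $1+\mu$ neighbors. If it keeps three or more, use (b). Otherwise $\mu=1$, and the Fork Lemma gives a total of~4.

Now let $N(z)=\{a,a''\}$ with $a''\ne a'$, and assume $e(a')\le e(a'')<\mu$. If $\mu=2$, expanding $y$ and cleaning $z$ has non-negative profit, and (b) applies to $a,a'$. If $\mu=1$, then $a',a''$ are not heavy. Expanding $y$ or $z$ has profit at least~1, and (b) applies afterwards unless $N(a)=\{y,z,a',a'',s\}$ for some $s$. In that event, expanding $y$ and $a$ and deleting $z$ has profit at least $5-e(s)$, and $s$ becomes a fork if $e(s)=2$.

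This proves that $I$ always yields~4. We obtained less than~6 in only two situations, both with $d(a)=5$. In the second, $a$ has at most one heavy neighbor. In the first, if $a$ has two heavy neighbors then it keeps one of them. The bound~4, applied to $a,a'$, then gives a total of~6.
\end{proof}

\subsection{Growing Trees through Light Vertices}\label{sec:light}

\begin{lemma}[Leg Lemma]\label{lem:leg}
Let $I$ have no forks, and let $x$ be the only leg at a vertex $b$. Then $I$ yields $2$, and it yields $3$ if $d(b)\ge4$. The sequences are short.
\end{lemma}

\begin{proof}
Cleaning another leg at a heavy vertex has profit at least~1, so we may assume that there is none. A leg at a goober yields~2. If $d(b)\ge4$, expand $x$ and apply the Contact Lemma to $b$. The total is at least $7-4$, $8-5$ or $10-6$.

Let $N(b)=\{x,y,z\}$, and call the legs of $I$ other than $x$ \emph{old}. We may assume that no vertex has three legs, and that a vertex with exactly one leg has degree~3. Expanding $x$ and $b$ gives an instance $J$, with profit $-2-e(y)-e(z)$. A heavy $v\in\{y,z\}$ keeps at least $2+e(v)$ neighbors. By parts (b) and (c) of the Contact Lemma we may therefore assume that $y,z$ were not heavy, that they have at most two neighbors each in $J$, and that no fork of $J$ has a heavy neighbor.

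Suppose that $y$ was a goober or had an old leg. After deleting such a leg the profit is non-negative. We gain another~2 if $z$ was a goober, had an old leg, or is a fork. Otherwise $z$ was adjacent to $y$, so $y$ is isolated in $J$ or had a second old leg, and again we gain~2. So assume that $y,z$ were light and had no old legs.

If $y$ is a fork of $J$, with neighbors $y_1,y_2$, then expanding it brings the profit to at least~0. We are done unless $y_1,y_2$ were light without old legs, and $z,y_1,y_2$ are now legs. In this case call $y$ \emph{stuck}. Then $z$ was adjacent to at most one $y_i$, so $y_1\sim y_2$. We may assume that every fork of $J$ is stuck. Adjacency and degrees below refer to $I$.

\step{Case 1.} $y\not\sim z$.

Both $y$ and $z$ are stuck forks. Hence $N(y)=\{b,m,y'\}$, $N(z)=\{b,m,z'\}$ and $N(m)=\{y,y',z,z'\}$, where $y'\ne z'$ have degree~3. The set $S=\{b,y,z,m,y',z'\}$ has weight~24 and spans a tree of gain~2. Suppose that the third neighbors of $y'$ and $z'$ are different, or are the same goober. Then in $I$ we contract $S$, deleting $xb$ and retaining one edge to each other neighbor of $S$, and we delete $x$. The profit is~2.

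Otherwise $y',z'$ have a common third neighbor $c$, and $d(c)\ge4$ because there is no 2-blossom. Let $c$ have $\lambda\le2$ old legs. In $J$ expand $y,y',c$. This isolates $z,m,z'$ and these legs. The total is at least
\[
-\omega(c)+\bigl(4(d(c)-2-\lambda)-4\bigr)+6+2\lambda\ \ge\ 6-2\lambda\ \ge\ 2 .
\]

\step{Case 2.} $y\sim z$, and $y$ is a stuck fork.

The set $S=\{b,y,z,y_1,y_2\}$ has weight~20 and spans a star of gain~2. Besides $xb$, three edges leave $S$. They become the legs $z,y_1,y_2$ when $y$ is expanded in $J$, at which point the profit is~0.

If exactly two of them end at the same heavy vertex, clean one and apply the part of the lemma already proved to the other. If all three end at a heavy vertex $v$, then $z$ is a leg in $J$. Expanding $z$ and $v$ in $J$ gives a total of at least $-2-6+10=2$. If the three ends are distinct and have degree at least~4, then each has one leg or three, and we are done as well.

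In the remaining cases there is a non-heavy end $c$ receiving at least two of the edges, or the ends are distinct and one of them, $c$, has degree at most~3. In $I$ contract $S$, deleting $xb$ and the edges to $c$, and delete $x$. Then $c$ is a goober, and the profit is at least $24-20-4+2=2$.

\step{Case 3.} $y\sim z$, and neither is a fork of $J$.

Now $S=\{b,y,z\}$ is a triangle of vertices of degree~3. If the third neighbors of $y$ and $z$ differ, contract $S$ in $I$ with $k=1$, deleting $xb$, and delete $x$. The profit is~2.

Otherwise they have a common third neighbor $t$, and $d(t)\ne3$ because there is no 2-necklace. If $t$ is heavy, clean $y$ in $J$ and apply the part already proved to $z$. The total is at least $-2+1+3=2$. If $d(t)\in\{2,4\}$, contract $S$ as before, retaining only $yt$. This has profit~2 unless it creates an obstruction, which must have $t$ as a terminal. A 2-necklace would extend through $S$ to a 2-necklace of $I$, so the obstruction is a 2-blossom $B$.

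In that case contract the ten vertices of $S\cup V(B)$ instead, retaining only the edge that leaves the other terminal $t'$. Take a path of length three from $t'$ to $t$ in $B$, continue it to $y$, and attach the other five vertices as leaves. This shows that $k=4$ is allowed, so the profit is at least $48-40$.
\end{proof}

An instance is \emph{closed} if all roots are legs, and every vertex with a leg is light and has exactly two legs.

\begin{lemma}[Extension Lemma]\label{lem:ext}
An instance that is not closed yields $1$ by a short sequence. Every instance can be turned into one without roots with non-negative profit.
\end{lemma}

\begin{proof}
An instance that is not closed has a fork, an isolated root, a leg at a goober or heavy vertex, three legs at a light vertex, or a vertex with exactly one leg. All these cases were treated above. By the Lifting Lemma the total profit obtainable from a given instance is bounded, so repetition leads to a closed instance. Its legs can be removed in pairs with profit~0.
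\end{proof}

\subsection{Creating the First Roots}\label{sec:start}

\begin{lemma}[Start Lemma]\label{lem:start}
Every instance $G$ without roots satisfies $12\gamma(G)\ge W(G)$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with fewest edges. We may assume that it is connected. Fees can be ignored in this proof. Each sequence used below, continued by the Extension Lemma, ends in an instance without roots that has fewer edges than $G$. So if it starts at $I$ and has profit $\pi$, then $12\gamma(I)\ge W(I)+\pi$.

If $G$ has a leaf $x$, then $(G,\{x\})$ has gain $\gamma(G)$ and weight $W(G)-2$, and yields~2 by the Leg Lemma. So $G$ has no leaf, and hence has a vertex $g$ with exactly two neighbors $a,b$. Neither is a goober, since otherwise we could delete its edge to $g$.

Let $G^*$ arise by splitting $g$ into leaves $x$ at $a$ and $x'$ at $b$. The argument for leaves applies to $G^*$, so $\gamma(G)<\gamma(G^*)$. In particular $g$ is not a cut vertex. The instance $I=(G^*,\{x,x'\})$ has $\gamma(I)\le\gamma(G)$ and $W(I)=W(G)-4$. It therefore suffices to show that $I$ yields~4.

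\step{Claim 1.} Every vertex $v$ of degree~5 in $G$ has at least two heavy neighbors.

\smallskip
The instance $I_v=(G-v,N(v))$ has five roots, so it is not closed and yields~1. Since $\gamma(G)\ge\gamma(I_v)+3$, we get $12\gamma(G)-W(G)\ge2-e(N(v))$. Hence $e(N(v))\ge3$.\hfill$\triangle$

\step{Claim 2.} It suffices to obtain profit~2 from $I$ by deleting isolated roots and expanding roots without heavy neighbors.

\smallskip
The profit of such a sequence is congruent modulo~4 to twice the number of remaining roots. So either it is at least~4, or it is~2 and this number is odd. In the latter case we need~2 more. By the Fork and Leg Lemmas we may assume that all roots are legs and that some vertex $v$ has at least three legs. We are done if $v$ is not heavy. If $d(v)\ge6$, clean two legs. If $d(v)=5$, then $v$ has two heavy neighbors by Claim~1. Deleting two of its legs then creates no obstruction and has profit~3.\hfill$\triangle$

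\step{Claim 3.} Each of $a,b$ has degree~3, or has degree~5 and four neighbors of degree at least~6.

\smallskip
Let $d(a)\ge4$ and $Y=N_G(a)\setminus\{g\}$. Expanding $x$ and $a$ has profit $4-e(Y)$ if $d(a)=4$, profit $9-e(Y)$ if $d(a)=5$, and at least~4 if $d(a)\ge6$. If $d(a)=4$ and $Y$ contains two heavy vertices, then $G-ga$ is a smaller counterexample. In every other case not permitted by the claim, the profit is at least~2. If it is less than~4, then $Y$ contains a vertex of degree greater than $d(a)$. This vertex becomes a fork, or $x'$ becomes isolated, and we gain another~2.\hfill$\triangle$

\medskip
If $a$ and $b$ both have degree~5, clean $x'$ and apply the Leg Lemma, for a total of~4. So let $N_G(a)=\{g,y,z\}$.

We show that $y\not\sim z$. Since $\gamma(G)<\gamma(G^*)$, every optimal spanning tree of $G^*$ uses all three edges at $a$. One of $y,z$, say $y$, has a further edge in such a tree. If $y\sim z$, replacing $az$ by $yz$ would give an optimal tree in which $a$ has degree~2.

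Expand $x$ and $a$, with profit at least $-2-e(y)-e(z)$. If $b$ is heavy, we clean $x'$ just before applying the Contact Lemma. By Claim~3 this creates no obstruction, and affects neither the neighbors of the forks involved nor the property in Claim~1.

A heavy $v\in\{y,z\}$ keeps at least $3+e(v)$ neighbors. So part (b) of the Contact Lemma gives a total of~4 if $y$ or $z$ was heavy or keeps three neighbors. Otherwise the profit is at least $-2$, and by Claim~1, part (c) adds~6 if a fork has a heavy neighbor. Assume that none has. If $y$ or $z$ was a goober, Claim~2 applies. It also applies if $y=b$, after deleting $x'$ and expanding $z$, and likewise if $z=b$.

Thus $y$ and $z$ are forks. Expanding $y$ brings the profit to at least~0. Claim~2 applies if $y$ had a goober neighbor, or if there is now an isolated root or a fork without heavy neighbors. If there is a fork with a heavy neighbor, part (c) adds~4. Hence $y$ is stuck, and so is $z$.

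This is Case~1 of the Leg Lemma, with $\lambda\le1$. Either we obtain $6-2\lambda\ge4$, or a contraction gives profit~2 and leaves the leg $x'$ as the only root. The Leg Lemma then adds another~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $W(G)=4n_{\ge3}+n_{\ge5}+n_{\ge6}$, so the Start Lemma settles the case $\delta(G)\le2$. For $\delta(G)\ge3$ we need $12\gamma(G)\ge W(G)-8$. Let $v$ have maximum degree $\Delta$, and let $(G-v,N(v))$ yield $\pi$. Adding the star at $v$ and using the Extension and Start Lemmas, we get
\[
12\gamma(G)-W(G)\ \ge\ 10\Delta-24-(\Delta+1)\omega(v)+\pi .
\]
For $\Delta\ge4$ this is at least $-6$ already with $\pi=0$. For $\Delta=3$ it is $\pi-10$. The three roots are not all legs, since $N(v)$ cannot induce a perfect matching. So we can take $\pi=2$.
\end{proof}

\section{Vertices of Large Degree}\label{sec:large}

We make a set $Q$ of vertices of large degree into roots, treat the rest of the graph by the rules of Section~\ref{sec:main}, and connect $Q$ afterwards. The next lemma shows that each vertex of $Q$ either receives a small surplus, or belongs to a pair of which either member may be made a non-leaf for free.

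\begin{lemma}[Pairing Lemma]\label{lem:pair}
There is an absolute constant $0<\varepsilon\le1/3$ with the following property. Let $I=(G,Q)$ be an instance in which every non-root has at most $K$ root neighbors, and let $j(v)$ be the number of non-root neighbors of $v\in Q$. Then there are disjoint pairs in $Q$, each with a common non-root neighbor called its \emph{hinge}, such that the following holds. For every choice of one vertex from each pair, some feasible forest contains the edges from the chosen vertices to their hinges and has gain at least $W(I)/12+\sum_{v\in Q}\sigma(v)$, where
\[
\sigma(v)=\frac{\varepsilon}{K}\,(j(v)-1)^++\begin{cases}0&\text{if $v$ is paired,}\\ \varepsilon&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Apply the short sequences of the Extension Lemma until a closed instance $I_1$ is reached, with total profit $\pi$. This takes $O(\pi)$ rules. Each rule other than an expansion affects $O(1)$ edges and has profit at least $-O(1)$. By \eqref{eq:exp}, only $O(\pi)$ vertices become roots. Hence $O(K\pi)$ edges at $Q$ disappear, which gives $\sum_{v\in Q}(j(v)-1)^+=O(K\pi)$. Also, all but $O(\pi)$ vertices of $Q$ are legs of $I_1$ that share their neighbor with another vertex of $Q$.

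Let $C$ be the set of vertices with legs in $I_1$. Removing all legs gives an instance $G_0$ without roots, with $W(G_0)=W(I_1)$, in which the vertices of $C$ are goobers. As long as the current graph contains a vertex of $C$, make one such vertex a root. This lowers the weight by~2. The new root is isolated, a leg or a fork, so the instance yields~2. Continue by the Extension Lemma until no root is left.

Let $C^*$ be the set of vertices selected in this process. Every vertex of $C\setminus C^*$ became a root in an expansion, so its fee was paid. Apply the Start Lemma to the final graph, and lift the forest with the vertices of $C^*$ counted as roots. This gives a feasible forest of $(G_0,C^*)$ with gain at least $(W(G_0)+|C\setminus C^*|)/12$.

Connect each $c\in C^*$ to either one of its two legs. The result is feasible in $I_1$ and has the same gain. It lifts to a feasible forest of $I$ with gain at least $(W(I)+\pi+|C\setminus C^*|)/12$. As pairs take the two legs at each $c\in C^*$, provided both lie in $Q$. Then $O(\pi+|C\setminus C^*|)$ vertices of $Q$ are unpaired, and the lemma follows.
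\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\rho=\varepsilon/2$. We choose $K\ge6$ large, and then $d_0$ large in terms of $K$. Constants in $O(\cdot)$ depend on neither. Start with the set of vertices of degree at least $d_0$, which by Theorem~\ref{thm:main} we may assume to be non-empty. Repeatedly add any vertex with more than $K$ neighbors in the current set, and call the result $Q$. Apply the Pairing Lemma to $(G,Q)$. From now on, neighborhoods and distances refer to $H=G[Q]$, with all its edges present.

Give the vertices of $Q$ independent uniform times $t_v\in[0,1]$. Let $S$ consist of the earlier vertex of each pair and the unpaired vertices with $t_v<\rho$. Let $F$ be the forest of the Pairing Lemma for the earlier vertices. In order of time, call $v$ a \emph{leader} if no earlier neighbor is in $S$ or is a leader. Let $X$ consist of $S$ and the leaders.

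The \emph{parent} of a non-leader is its earliest neighbor in $X$. A leader $v$ is \emph{linked} if it has a non-leader neighbor $m$ whose parent is earlier than $v$, with $v\in S$ or $m\in S$. One such $m$ is then the parent of $v$. The other leaders are \emph{tops}. Add to $F$ the edges from vertices to their parents, and the edge from each paired top outside $S$ to its hinge.

The result is a forest. To see this, contract the components of $F$, so that an added hinge edge points from a top to its earlier partner. Every vertex has at most one outgoing edge, so any cycle is directed. Its earliest vertex must be a linked leader. But two steps from a linked leader lead to an earlier vertex.

Define the \emph{cost} of $v\in Q$ as follows. It is~1 for a linked leader, 2 for a paired top, 3 for an unpaired top, and~0 otherwise. Add~1 if $v$ is unpaired and in $S$.

\step{Claim 1.} $\gamma(G)\ge\sum_{v\notin Q}w(d(v))+\sum_{v\in Q}\bigl(5/6+\sigma(v)-\mathrm{cost}(v)\bigr)$.

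\smallskip
Let $v\in Q$ have $h_v$ forest edges in $H$ and $f_v$ other forest edges. Then
\[
(f_v+h_v-2)^+\ge(f_v-1)^++(h_v-1),
\]
except that we lose~1 if $f_v=0$ and $h_v\ge2$. An exceptional vertex is a parent with no hinge edge. So it is an unpaired vertex of $S$, an unpaired top, or the only vertex outside $S$ among some linked leader and its parent. The sum of the terms $h_v-1$ is $|Q|$ minus twice the number of tops. Thus the new forest has gain at least that of $F$ in $(G,Q)$, plus $|Q|$, minus the total cost. The Pairing Lemma now gives the claim.\hfill$\triangle$

\medskip
It remains to show for every $v\in Q$ that
\begin{equation}\label{eq:cost}
\mathbb E\,\mathrm{cost}(v)\le5/6-w(d(v))+\sigma(v).
\end{equation}
Let $n=|N[v]|=d(v)+1-j(v)$. Call the pairs and the unpaired vertices \emph{units}. A unit meeting $N(v)$ contains a neighbor of $v$ that is in $S$ and has time below $t$ with probability at least $\min\{t,\rho\}/2$. Different units are independent. Hence, given the times in at most three units,
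\begin{equation}\label{eq:miss}
\Pr\bigl(\text{no vertex of $N(v)\cap S$ has time below }t\bigr)=O\bigl(\exp(-n\min\{t,\rho\}/4)\bigr).
\end{equation}
Integrating over $t=t_v$ shows that $v$ is a leader with probability $O(1/n)$. So for some absolute constant $A$, the expected cost is at most $A/n$, plus $\rho$ if $v$ is unpaired.

If $d(v)<d_0$, then $n>K$ and the right side of \eqref{eq:cost} is at least $1/3$. So \eqref{eq:cost} holds for $K\ge6A$. Next let $d(v)\ge d_0$, with $v$ unpaired or $j(v)\ge2$. After paying $\rho$ where necessary, at least $\frac\varepsilon K\max\{1,j(v)-1\}$ of $\sigma(v)$ remains. For large $d_0$, one of $n$ and $j(v)-1$ exceeds $AK/\varepsilon$, and \eqref{eq:cost} follows.

Finally let $v$ be paired, with $j(v)=1$ and $n=d(v)\ge d_0$. Let $B$ be the event that $v$ is a leader but not the earliest vertex of $N[v]$. Then
\[
\mathbb E\,\mathrm{cost}(v)=2/n+2\Pr(B)-\Pr(v\text{ is linked}).
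\]
Let $U$ be the set of vertices at distance two from $v$, and let $s=\min\{|U|,n\}$. For large $d_0$, the next two claims bound the expected cost by $2/n$, which proves \eqref{eq:cost}.

\step{Claim 2.} $\Pr(B)=O(s/n^3)$.

\smallskip
If $B$ occurs, the earliest vertex $u$ of $N[v]$ is not in $X$. As $u$ is not a leader, it has an earlier neighbor $o$, and $o\in U$. So $\Pr(B)=0$ if $s=0$. Let $s\ge1$. By \eqref{eq:miss}, times $t_v\ge\rho$ contribute $O(\exp(-\rho n/4))$.

Fix $t_v=t<\rho$. Since $u\notin S$, it has an earlier partner $u'$. The probability that there are $u\in N(v)$ and $o\in U$ with $t_u,t_{u'},t_o<t$ is at most $st^2+snt^3$. Indeed, if $s=n$, use only the condition on $u,u'$. Otherwise there are at most $s$ choices with $o=u'$ and at most $sn$ others. Applying \eqref{eq:miss} to each choice, these times contribute
\[
O\Bigl(\int_0^\infty(st^2+snt^3)\exp(-nt/4)\,dt\Bigr)=O(s/n^3).\tag*{$\triangle$}
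\]

\step{Claim 3.} $\Pr(v\text{ is linked})\ge\rho s/(32n^2)$.

\smallskip
Fix $U'\subseteq U$ of size $s$. Let $Z$ consist of $N[v]\cup U'$ and all their partners, so $n\le|Z|\le4n$. For $o\in U'$ let $E_o$ be the event that $o$ is first and $v$ is second in $Z$. These events are disjoint, and each has probability at least $1/(16n^2)$. Condition on $E_o$, so that $v$ is a leader, and fix a common neighbor $m$ of $v$ and $o$. If $o\in S$, the parent of $m$ is earlier than $v$.

If $o$ is not the partner of $v$, then $v\in S$, and $o\in S$ with probability at least $\rho$. If $o$ is the partner of $v$, then $o\in S$. In this case $m\in S$ with probability $1/2$ if $m$ is paired. If $m$ is unpaired, its rank is uniform among the last $|Z|-2$, and the probability is at least $\rho-2/|Z|\ge\rho/2$. So given $E_o$, the vertex $v$ is linked with probability at least $\rho/2$. This proves the claim and the theorem.
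\end{proof}

\section{Conclusions}\label{sec:concl}

Both theorems extend to all connected graphs on at least two vertices if $1/3$ is subtracted for every obstruction. An obstruction has $3k+1$ vertices, where $k=2$ for a blossom. Replace it by an edge between its terminals. This creates goobers and no new obstruction, and lowers the total weight by $k+1/3$. It remains to recover gain $k$ from a spanning tree of the smaller graph. If the tree uses the new edge, insert a spanning tree of the obstruction with gain $k$. If not, it uses both outgoing edges. Then insert a tree that spans the obstruction minus one terminal and, together with the outgoing edge at the other terminal, has gain $k$.

We conjecture that Theorem~\ref{thm:large} holds with $d_0=6$. By Proposition~\ref{prop:tight} this would be best possible for every even degree. The block $D$ shows that the formula $5/6-2/d$ fails at $d=5$. Our proof gives a large $d_0$, which we have not computed. The weights $5/6-2/d$ for $d\ge7$ do not fit into Section~\ref{sec:main}, because expanding a mixed fork would then have negative profit.

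\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.
\bibitem{BZ} P. Bonsma and F. Zickfeld. Spanning trees with many leaves in graphs without diamonds and blossoms. arXiv:0707.2760, 2007. See also: Improved bounds for spanning trees with many leaves. \emph{Discrete Math.} 312 (2012), 1178--1194.
\bibitem{CWY} Y. Caro, D. B. West and R. Yuster. Connected domination and spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 13 (2000), 202--211.
\bibitem{GKS} J. R. Griggs, D. J. Kleitman and A. Shastri. Spanning trees with many leaves in cubic graphs. \emph{J. Graph Theory} 13 (1989), 669--695.
\bibitem{GW} J. R. Griggs and M. Wu. Spanning trees in graphs of minimum degree 4 or 5. \emph{Discrete Math.} 104 (1992), 167--183.
\bibitem{Ja} S. Jahanbekam. Spanning trees with many leaves in graphs of minimum degree at least 7. arXiv:2609.30354, 2026.
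\bibitem{K1} D. V. Karpov. Spanning trees with many leaves: new lower bounds in terms of number of vertices of degree 3 and at least 4. arXiv:1202.3082, 2012.
\bibitem{K2} D. V. Karpov. Spanning trees with many leaves: lower bounds in terms of number of vertices of degree 1, 3 and at least 4. \emph{J. Math. Sci.} 196 (2014), 768--783.
\bibitem{KW} D. J. Kleitman and D. B. West. Spanning trees with many leaves. \emph{SIAM J. Discrete Math.} 4 (1991), 99--106.
\bibitem{Si} E. N. Simarova. A bound on the number of leaves in a spanning tree of a connected graph of minimal degree 6. \emph{J. Math. Sci.} 236 (2019), 542--553.
\end{thebibliography}

\end{document}
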